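\documentclass[oneside]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{ax}{Axiom}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\E}{\mathcal E}
\newcommand{\F}{\mathcal F}
\newcommand{\cS}{\mathcal S}
\newcommand{\cL}{\mathcal L}
\newcommand{\R}{\mathcal R}
\newcommand{\bS}{\mathbb S}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\op}{\mathrm{op}}
\newcommand{\Span}{\mathrm{Span}}
\newcommand{\hSpan}{\mathrm{hSpan}}
\newcommand{\Cat}{\mathrm{Cat}_{\infty}}
\newcommand{\Aut}{\mathrm{Aut}}

\begin{document}

\title{Categories of Spans without 2-Cells}
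\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that a category with pullbacks can be recovered from its ordinary category of isomorphism classes of spans, using composition alone. Every equivalence between two such categories comes from a unique equivalence of the bases, and these categories are characterized by finitely many first-order axioms.

For $\infty$-categories the base cannot always be recovered, and for symmetric monoidal equivalences we determine the ambiguity exactly. We characterize the symmetric monoidal $(\infty,1)$-categories of spans, and prove that two $\infty$-categories with finite limits give the same one if and only if one is the fibrewise opposite of the other along a left exact localization with stable fibres.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A category $\E$ with pullbacks gives rise to B\'enabou's bicategory of spans \cite{Ben}. A 1-cell from $X$ to $Y$ is a diagram
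\[
X\xleftarrow{\ s\ }T\xrightarrow{\ t\ }Y,
\]
composition is by pullback, and a 2-cell is a morphism of vertices commuting with the legs. Many applications keep much less than this. Mackey functors are defined on the ordinary category $\hSpan(\E)$, whose morphisms are isomorphism classes of spans. Spectral Mackey functors \cite{Bar} and six-functor formalisms \cite{HM} are defined on the $(\infty,1)$-category $\Span(\E)$ or its variants, where only invertible 2-cells survive. We ask which categories arise in this way, and how much of $\E$ they remember.

Bicategories of spans were characterized by Carboni, Kasangian and Street \cite{CKS} and by Lack, Walters and Wood \cite{LWW}, and double categories of spans in \cite{Ale,HN}. Walker \cite{Wal} found a characterization by generic 2-cells, whose axioms do not mention adjunctions. For an $\infty$-category, Neuhauser \cite{Neu} recovers the base as the rigid commutative algebras in the symmetric monoidal $(\infty,2)$-category of cospans. In all of this work the base is either part of the given data or is found by means of non-invertible 2-cells. There is no formal reason why these should be dispensable. For instance, an abelian category and its opposite have isomorphic categories of relations, so a category of relations without its order does not determine its base.

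Spans behave differently. The following definitions make sense in any category $\cC$.
\begin{itemize}
\item Given parallel morphisms $k$ and $f$, we say $k$ is \emph{separated from} $f$ if $k$ has a retraction $r$ such that $rf$ is a split idempotent other than the identity.
\item A morphism $f$ is an \emph{isolated section} if it has a retraction $g$ all of whose other sections are separated from $f$. An \emph{isolated retraction} is an isolated section in $\cC^{\op}$.
\item An endomorphism is \emph{reflexive} if it can be written as $\rho\sigma$, where $\rho f=gf=g\sigma=1$ for some isolated section $f$ and isolated retraction $g$.
\item A morphism $c$ is \emph{total} if some composite $dc$ is reflexive, and \emph{cototal} if some composite $cd$ is reflexive.
\item A morphism $c$ is a \emph{map} if it is total and, whenever $c=ba$ with $b$ total and $a$ a cototal split monomorphism, $a$ is invertible. A \emph{comap} is a map in $\cC^{\op}$.
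\end{itemize}
We will see that the maps of $\hSpan(\E)$ are exactly the morphisms of $\E$. Our first main result, Theorem \ref{main1}, follows from this: \emph{every equivalence $\hSpan(\E)\simeq\hSpan(\F)$ is induced by a unique equivalence $\E\simeq\F$}. No order, involution or monoidal structure is assumed to be preserved. The same theorem characterizes categories of spans by the next three axioms, which are the expected ones once the maps have been found.

\begin{ax}[Maps can be reversed]\label{ax1}
Identities and composites of maps are maps. For each map $f\colon X\to Y$ there is exactly one comap $f^{\dagger}\colon Y\to X$ with $f^{\dagger}f$ reflexive, and $f\mapsto f^{\dagger}$ is a contravariant functor.
\end{ax}

\begin{ax}[Morphisms are spans of maps]\label{ax2}
Every morphism is $ts^{\dagger}$ for a span of maps $(s,t)$. Two spans give the same morphism precisely when they are isomorphic as spans in the category of maps.
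\end{ax}

\begin{ax}[Exchange squares are pullbacks]\label{ax3}
If $g^{\dagger}f=qp^{\dagger}$ for maps $f,g,p,q$, then $(p,q)$ is a pullback of $(f,g)$ in the category of maps.
\end{ax}

For $\infty$-categories no such rigidity can hold in general. It is well known that in a stable $\infty$-category spans and cospans determine one another, so that $\Span(\E)\simeq\Span(\E^{\op})$. To describe what does hold, we let $\E$ have finite limits and give $\Span(\E)$ the symmetric monoidal structure induced by the product of $\E$, as one does in a six-functor formalism. This structure is \emph{rigid}: every object has a dual.

A \emph{polarization} of a rigid symmetric monoidal $\infty$-category is an orthogonal factorization system $(\cL,\R)$ satisfying Axioms \ref{ax4}--\ref{ax6}. We regard $\cL$ and $\R$ as subcategories containing all objects.

\begin{ax}[Duality exchanges the two classes]\label{ax4}
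The class $\R$ is closed under $\otimes$, and a morphism lies in $\cL$ if and only if its dual lies in $\R$.
\end{ax}

\begin{ax}[The unit is terminal]\label{ax5}
The unit $\one$ is a terminal object of $\R$.
\end{ax}

These two axioms make every object self-dual (Lemma \ref{selfdual}). Hence each $c\colon X\to Y$ has a transpose $c^{\dagger}\colon Y\to X$, and every morphism has the form $ts^{\dagger}$ with $s,t\in\R$.

\begin{ax}[Kernels have diagonals]\label{ax6}
For each $f\in\R$ we have $f^{\dagger}f\simeq qp^{\dagger}$, where $p,q\in\R$ have a common section.
\end{ax}

Our second main result, Theorem \ref{main2}, says that \emph{a polarization of $\cS$ is the same thing as an $\infty$-category $\E$ with finite limits together with a symmetric monoidal equivalence $\Span(\E)\simeq\cS$}. Neither pullbacks nor non-invertible 2-cells occur in the axioms.

It remains to find all polarizations of $\Span(\E)$. Call a full replete subcategory $\B\subseteq\E$ a \emph{stable base} if the inclusion has a left exact left adjoint $Q\colon\E\to\B$ whose fibres are stable $\infty$-categories. Then $Q$ is a cartesian fibration, and we write $\E^{\op/\B}$ for the total $\infty$-category of the cartesian fibration with the opposite fibres. The trivial example is $\B=\E$. Another is the inclusion of spaces into parametrized spectra.

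Our third main result, Theorem \ref{main3}, says that \emph{the polarizations of $\Span(\E)$ are in bijection with the stable bases of $\E$}, with $\B$ corresponding to an equivalence
\[
\Span\bigl(\E^{\op/\B}\bigr)\simeq\Span(\E).
\]
Thus fibrewise duality of stable $\infty$-categories is the only thing the symmetric monoidal span construction forgets. In particular it forgets nothing about $n$-categories, sheaves of spaces on an ordinary site, or derived schemes.

\section{Characterizing categories of spans}

In this section $\E$ is an ordinary category with pullbacks. The plan is to detect, from composition in $\hSpan(\E)$, when there would have been a 2-cell out of an identity. This small part of the 2-dimensional structure determines the rest.

\subsection{Preliminaries}

We identify a morphism $f$ of $\E$ with the class of the span $(1,f)$, which makes $\E$ a subcategory of $\hSpan(\E)$. We write $c^{\dagger}$ for the reverse of a span $c$, so that the class of $(s,t)$ is $ts^{\dagger}$. It lies in $\E$ exactly when $s$ is invertible. Reversal is an isomorphism $\hSpan(\E)^{\op}\cong\hSpan(\E)$, so each statement below has a dual. Note that $m^{\dagger}m=1$ for any monomorphism $m$ of $\E$.

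We say an endomorphism $ts^{\dagger}$ \emph{has a diagonal} if $s$ and $t$ have a common section. The first lemma is the trace left by Walker's generic factorization of a 2-cell out of an identity \cite{Wal}.

\begin{lem}\label{diag}
Let $c=ts^{\dagger}\colon X\to Y$ and $d=vw^{\dagger}\colon Y\to X$. Then $dc$ has a diagonal if and only if there are sections $i$ of $s$ and $j$ of $v$ with $ti=wj$. In particular, for parallel $m,n\in\E$, the composite $n^{\dagger}m$ has a diagonal if and only if $m=n$.
\end{lem}

\begin{proof}
This is the universal property of the pullback of $t$ and $w$.
\end{proof}

\begin{lem}\label{cancel}
Let $a$ and $b$ be composable in $\hSpan(\E)$. If $ba\in\E$ and the left leg of $b$ is a split epimorphism, then $a\in\E$.
\end{lem}

\begin{proof}
Write $a=ts^{\dagger}$ and $b=vw^{\dagger}$. The left leg of $ba$ is $sp$, where $p$ is a pullback of $w$ and so is a split epimorphism. As $sp$ is invertible, $p$ is also monic. Hence $p$ and $s$ are invertible.
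\end{proof}

A split monomorphism of $\hSpan(\E)$ need not lie in $\E$. However, each splitting singles out a morphism which does.

\begin{lem}\label{split}
Let $f=ts^{\dagger}\colon X\to Y$ and $g=vw^{\dagger}\colon Y\to X$ satisfy $gf=1$. Then there is a section $i$ of $s$ such that $m=ti$ is monic in $\E$ and $gm=1$. If moreover $fg$ has a diagonal, then $f$ is an isomorphism of $\E$.
\end{lem}

\begin{proof}
The equation $gf=1$ says that $(t,w)$ has a pullback $(i,j)$ with vertex $X$ such that $si=1=vj$. Put $m=ti=wj$. If $mx=my$ then $tix=wjy$, so $(ix,jy)=(iz,jz)$ for some $z$, whence $x=z=y$. Thus $m$ is monic.

The pullback of $w$ along $t$ is $i$, and the pullback of the monomorphism $i$ along itself is the identity. So $(1,j)$ is a pullback of $(m,w)$, and $gm=vj=1$.

If $fg$ has a diagonal, then $w$ and $t$ are split epimorphisms by Lemma \ref{diag}. The monomorphism $i$ is a pullback of $w$, so it is invertible and $f=m$. The monomorphism $m=ti$ is now a split epimorphism, hence invertible.
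\end{proof}

In particular, $\E$ and $\hSpan(\E)$ have the same isomorphisms.

\subsection{Isolated sections are monomorphisms of the base}

The last part of Lemma \ref{split} shows that a split idempotent with a diagonal is an identity. On the other hand, two distinct sections of one morphism of $\E$ always produce a split idempotent which is not an identity. The definition of an isolated section sets these two facts against each other.

\begin{prop}\label{isolated}
Every split monomorphism of $\E$ is an isolated section in $\hSpan(\E)$. Every isolated section in $\hSpan(\E)$ is a monomorphism of $\E$.
\end{prop}

\begin{proof}
Suppose $um=1$ in $\E$, and let $n\neq m$ be a section of $u$ in $\hSpan(\E)$. Then $n\in\E$ by Lemma \ref{cancel}, and $n^{\dagger}$ is a retraction of $n$. The two projections from the pullback of $m$ and $n$ are equal, as one sees by composing with $u$. Call this projection $d$. It is monic, so $d^{\dagger}d=1$, and $n^{\dagger}m=dd^{\dagger}$ is a split idempotent. If it were the identity then $d$ would be invertible, giving $m=n$. Thus $n$ is separated from $m$.

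Now let $f=ts^{\dagger}$ be an isolated section, witnessed by a retraction $g$. Lemma \ref{split} gives a section $i$ of $s$ such that $m=ti$ is monic and is a section of $g$. Suppose $m\neq f$. Then $m$ has a retraction $r=vw^{\dagger}$ for which $rf$ is a split idempotent other than the identity. Since $rm=1$ has a diagonal, Lemma \ref{diag} gives a section $j$ of $v$ with $wj=m=ti$. By the same lemma, $rf$ has a diagonal. Lemma \ref{split}, applied to a splitting of $rf$, now gives $rf=1$. This contradiction shows that $f=m$.
\end{proof}

\subsection{Reflexive morphisms are the spans with a diagonal}

We need not decide exactly which monomorphisms are isolated sections. The two bounds just proved are enough.

\begin{lem}\label{reflexive}
An endomorphism in $\hSpan(\E)$ is reflexive if and only if it has a diagonal. A morphism $ts^{\dagger}$ is total if and only if $s$ is a split epimorphism, and cototal if and only if $t$ is.
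\end{lem}

\begin{proof}
If $m$ is a common section of $s$ and $t$, take $f=m$, $g=m^{\dagger}$, $\rho=t$ and $\sigma=s^{\dagger}$. By Proposition \ref{isolated} and its dual, these exhibit $ts^{\dagger}$ as reflexive.

Conversely, suppose $\rho f=gf=g\sigma=1$ with $f$ an isolated section and $g$ an isolated retraction. Then $f=m$ and $g=n^{\dagger}$ with $m,n\in\E$, and $m=n$ by Lemma \ref{diag}. Write $\sigma=ts^{\dagger}$ and $\rho=vw^{\dagger}$. Applying Lemma \ref{diag} to $m^{\dagger}\sigma=1$ and to $\rho m=1$ gives sections $i$ of $s$ and $j$ of $v$ with $ti=m=wj$. So $\rho\sigma$ has a diagonal.

If $c=ts^{\dagger}$ is total, then $s$ has a section by Lemma \ref{diag}. If $s$ has a section, then $c^{\dagger}c$ has a diagonal by the same lemma. The last assertion is dual.
\end{proof}

\subsection{The maps are the morphisms of the base}

A total span may still have a non-invertible left leg. That leg is exposed by the factorization $ts^{\dagger}$.

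\begin{prop}\label{maps}
The maps of $\hSpan(\E)$ are the morphisms of $\E$, and the comaps are their reverses. For a map $f$, the only comap $g$ with $gf$ reflexive is $f^{\dagger}$.
\end{prop}

\begin{proof}
Let $f\in\E$. It is total by Lemma \ref{reflexive}. Suppose $f=ba$ with $b$ total and $a$ a cototal split monomorphism. Then $a$ lies in $\E$ by Lemma \ref{cancel}. There it is monic by Lemma \ref{split} and a split epimorphism by Lemma \ref{reflexive}. So $a$ is invertible, and $f$ is a map.

Conversely, let $ts^{\dagger}$ be a map. It is total, so $s$ has a section $i$. Now $t$ is total, while $s^{\dagger}$ is cototal and has the retraction $i^{\dagger}$. Hence $s^{\dagger}$ is invertible, so $s$ is an isomorphism and $ts^{\dagger}\in\E$.

The description of comaps is dual. The last assertion follows from Lemmas \ref{diag} and \ref{reflexive}.
\end{proof}

\subsection{The first main theorem}

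Both $\E$ and the reversal of spans have now been described in terms of composition.

\begin{thm}\label{main1}
\leavevmode
\begin{enumerate}
\item Let $\E$ and $\F$ be categories with pullbacks. Every equivalence $\Phi\colon\hSpan(\E)\to\hSpan(\F)$ equals $\hSpan(\varphi)$ for a unique equivalence $\varphi\colon\E\to\F$. Natural isomorphisms between the former correspond bijectively to natural isomorphisms between the latter.
\item A category is equivalent to $\hSpan(\E)$ for some category $\E$ with pullbacks if and only if it satisfies Axioms \ref{ax1}--\ref{ax3}.
\end{enumerate}
\end{thm}

\begin{proof}
The definitions of map, comap and reflexive morphism use only quantifiers and equations between parallel composites. So these notions are preserved and reflected by equivalences.

(1) By Proposition \ref{maps}, $\Phi$ restricts to a fully faithful functor $\varphi\colon\E\to\F$. It is essentially surjective because $\F$ contains all isomorphisms of $\hSpan(\F)$. The same proposition gives $\Phi(s^{\dagger})=(\varphi s)^{\dagger}$, so $\Phi(ts^{\dagger})=(\varphi t)(\varphi s)^{\dagger}$. Uniqueness is clear. A family of isomorphisms natural with respect to $\E$ is natural with respect to all spans, since $\alpha^{\dagger}=\alpha^{-1}$ for invertible $\alpha$.

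(2) The axioms hold in $\hSpan(\E)$ by Proposition \ref{maps}, and they are invariant under equivalence. Conversely, let $\cC$ satisfy them and let $\E$ be its category of maps. It has pullbacks by Axioms \ref{ax2} and \ref{ax3}. By Axiom \ref{ax2}, $(s,t)\mapsto ts^{\dagger}$ is a bijection from the morphisms of $\hSpan(\E)$ to those of $\cC$. It preserves identities by Axiom \ref{ax1}. Finally, if $w^{\dagger}t=qp^{\dagger}$, then $(vw^{\dagger})(ts^{\dagger})=(vq)(sp)^{\dagger}$, so it preserves composition by Axiom \ref{ax3}.
\end{proof}

Consequently two bicategories satisfying the axioms of \cite{Wal} are biequivalent as soon as their categories of isomorphism classes of 1-cells are equivalent.

\section{Characterizing \texorpdfstring{$\infty$}{infinity}-categories of spans}

We now pass to $\infty$-categories, all taken to be small in a suitable universe. From here on, an equation between morphisms means equality in the homotopy category. We write $\cC(X,Y)$ for a mapping space and $\cC^{\simeq}$ for the maximal $\infty$-groupoid in $\cC$.

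\subsection{Preliminaries}

We use the standard properties of a factorization system $(\cL,\R)$ from \cite[Section 5.2.8]{HTT}. Each class determines the other by orthogonality. Both are closed under composition and retracts, and $\R$ is stable under those pullbacks which exist. If $g,gf\in\R$ then $f\in\R$, and if $f,gf\in\cL$ then $g\in\cL$; we call this \emph{cancellation}. Two subcategories containing all equivalences form a factorization system exactly when every morphism has a contractible space of factorizations. This criterion of Barkan and Steinebrunner is recalled in \cite[Section 2]{Jur}.

Let $\E$ have finite limits. For the construction of $\Span(\E)$ and the following facts see \cite{Bar,Hau,HHLN}. The reversed morphisms $s^{\dagger}$ and the morphisms $t$ of $\E$ form a factorization system. Every object $X$ is self-dual, with coevaluation $\one\leftarrow X\to X\times X$, and the resulting transpose of a span is its reverse. Since kernel pairs have diagonals, this factorization system is a polarization, which we call \emph{standard}.

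The inclusion $\E\to\Span(\E)$ preserves pullbacks. Indeed, the space of spans from $K$ to $X$ maps to $(\E_{/K})^{\simeq}$, naturally in $X\in\E$, and its fibre over $T\to K$ is $\E(T,X)$.

We need two further known results. The first is change of enrichment \cite{GH} applied to the self-enrichment of a closed symmetric monoidal $\infty$-category. It is the construction behind the 2-category of kernels \cite[Section 4 and Appendix C]{HM}.

\begin{prop}[Change of enrichment]\label{enrich}
Let $\cS$ be a rigid symmetric monoidal $\infty$-category, and let $M\colon\cS\to\Cat$ be lax symmetric monoidal with unit $u\in M(\one)$. There are a symmetric monoidal $(\infty,2)$-category $\bS$ and an essentially surjective symmetric monoidal functor $\cS\to\bS$ such that $\bS(X,Y)\simeq M(X^{\vee}\otimes Y)$, naturally in $Y\in\cS$. On mapping spaces the functor sends $c\in\cS(\one,X^{\vee}\otimes Y)$ to $M(c)(u)$.
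\end{prop}

The second concerns the $(\infty,2)$-category $\Span_{2}(\E)$, whose 2-cells are all morphisms of spans and whose underlying $\infty$-category is $\Span(\E)$. It goes back to Gaitsgory and Rozenblyum; see \cite{Mac} and \cite[Theorems A and B and the discussion between them]{CLL}. The latter paper states it with 1-cells reversed.

\begin{prop}[Universal property of spans]\label{univ}
Let $\bS$ be a symmetric monoidal $(\infty,2)$-category, and let $F\colon(\E,\times)\to\bS$ be symmetric monoidal. Suppose $F$ sends every morphism to a left adjoint, and every pullback square to a square whose Beck--Chevalley mate is invertible. Then the space of symmetric monoidal extensions $\Span_{2}(\E)\to\bS$ of $F$ is contractible.
\end{prop}

\subsection{Every object is self-dual}

In this subsection and the next, $\cS$ is a rigid symmetric monoidal $\infty$-category with a factorization system $(\cL,\R)$ satisfying Axioms \ref{ax4} and \ref{ax5}. By duality, $\cL$ is closed under $\otimes$ and has initial object $\one$. Write
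\[
\eps_{X}\colon X\to\one,\qquad\eta_{X}\colon\one\to X
\]
for the unique such morphisms in $\R$ and $\cL$ respectively. By cancellation, $c\colon X\to Y$ lies in $\R$ if and only if $\eps_{Y}c=\eps_{X}$. Since $\R(X,\one)$ is contractible, it follows that
\begin{equation}\label{fibre}
\R(X,Y)\ \text{ is the fibre of }\ \cS(X,Y)\to\cS(X,\one)\ \text{ over }\ \eps_{X}.
\end{equation}

\begin{lem}\label{selfdual}
The symmetric monoidal structure of $\R$ is cartesian. If $\Delta_{X}$ is the diagonal of $X$ in $\R$, then $\kappa_{X}=\Delta_{X}\eta_{X}$ is the coevaluation of a self-duality of $X$ in $\cS$.
\end{lem}

\begin{proof}
The morphism $1\otimes\eps_{X}^{\vee}\colon K\to K\otimes X^{\vee}$ lies in $\cL$, so it is orthogonal to $\eps_{Y}$. After transposing $X$, this says that
\[
\cS(K,X\otimes Y)\simeq\cS(K,X)\times_{\cS(K,\one)}\cS(K,Y).
\]
Taking fibres over $\eps_{K}$ and using \eqref{fibre}, we see that $1\otimes\eps_{Y}$ and $\eps_{X}\otimes1$ exhibit $X\otimes Y$ as a product in $\R$.

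Factor the coevaluation $\one\to X^{\vee}\otimes X$ as $\langle d_{1},d_{2}\rangle\eta_{D}$ with $d_{1},d_{2}\in\R$. Its composites with the two projections are the duals of $\eps_{X}$ and $\eps_{X^{\vee}}$. So $d_{1}\eta_{D}$ and $d_{2}\eta_{D}$ lie in $\cL$. By cancellation $d_{1}$ and $d_{2}$ lie in $\cL\cap\R$, so they are equivalences. Using them to identify $X^{\vee}$ and $D$ with $X$ turns the coevaluation into $\kappa_{X}$.
\end{proof}

The transpose of $c\colon X\to Y$ is defined by
\begin{equation}\label{transpose}
(c^{\dagger}\otimes1)\kappa_{Y}=(1\otimes c)\kappa_{X}.
\end{equation}
It is the dual of $c$ composed on both sides with equivalences. So it is contravariantly functorial on the homotopy category and exchanges $\cL$ and $\R$. As $\kappa$ is symmetric, for $s\colon T\to X$ and $t\colon T\to Y$ in $\R$ we have
\begin{equation}\label{name}
(1\otimes ts^{\dagger})\kappa_{X}=(s\otimes t)\kappa_{T}=\langle s,t\rangle\eta_{T}.
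\end{equation}

\subsection{The missing 2-cells can be rebuilt}

The factorization system makes the slices of $\R$ functorial on all of $\cS$. Rigidity lets us use these slices as hom-categories.

\begin{lem}\label{cells}
The $\infty$-category $\cS$ underlies a symmetric monoidal $(\infty,2)$-category $\bS$ with $\bS(X,Y)\simeq\R_{/X\otimes Y}$, where $ts^{\dagger}$ corresponds to $\langle s,t\rangle$. This equivalence is natural in $Y\in\R$, acting on slices by postcomposition.
\end{lem}

\begin{proof}
Let $\mathrm{Ar}_{\R}(\cS)$ be the full subcategory of the arrow $\infty$-category of $\cS$ on the morphisms in $\R$. By orthogonality and the existence of factorizations, the target functor $\mathrm{Ar}_{\R}(\cS)\to\cS$ is a cocartesian fibration. A square is cocartesian exactly when its source component lies in $\cL$.

Since $\R$ and $\cL$ are closed under $\otimes$, the target functor is symmetric monoidal and its cocartesian morphisms are closed under $\otimes$. It is therefore classified by a lax symmetric monoidal functor $M\colon\cS\to\Cat$. By cancellation, the restriction of the fibration to $\R$ is the target fibration of $\R$. So on $\R$ the functor $M$ is $X\mapsto\R_{/X}$ with postcomposition.

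Apply Proposition \ref{enrich}. The map $\cS(\one,Z)\to M(Z)^{\simeq}$ sends a morphism to its factor in $\R$. It is an equivalence, because factorizations are unique and $\one$ is initial in $\cL$. Hence $\cS$ is the underlying $\infty$-category of $\bS$. The remaining claims follow from Lemma \ref{selfdual} and \eqref{name}.
\end{proof}

\begin{lem}\label{adjoint}
A morphism $f\in\R$ satisfies the condition of Axiom \ref{ax6} if and only if $f\dashv f^{\dagger}$ in $\bS$. In particular, the morphisms satisfying that condition are closed under composition.
\end{lem}

\begin{proof}
By Lemma \ref{cells}, the condition says that there is a 2-cell $1\Rightarrow f^{\dagger}f$. The unit of an adjunction is such a 2-cell.

Conversely, choose one. The morphism $f\colon\langle f,f\rangle\to\langle1,1\rangle$ of the slice gives a 2-cell $ff^{\dagger}\Rightarrow1$. The two triangle composites are endomorphisms of $\langle1,f\rangle$ and $\langle f,1\rangle$ in slices of $\R$. Such an endomorphism commutes with a leg which is an identity, so it is invertible. When both triangle composites are invertible, one of the two 2-cells can be adjusted to give an adjunction \cite[Lemma 2.1.11]{RV}.
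\end{proof}

\begin{lem}\label{BC}
If $(\cL,\R)$ is a polarization, then $\R$ has finite limits and the inclusion $\R\to\bS$ satisfies the hypotheses of Proposition \ref{univ}.
\end{lem}

\begin{proof}
Every $f\colon X\to Y$ in $\R$ is a left adjoint in $\bS$. Applying $\bS(\one,-)$, we find that postcomposition $\R_{/X}\to\R_{/Y}$ has a right adjoint. This means that pullbacks along $f$ exist in $\R$. There is a terminal object by Axiom \ref{ax5}, and the inclusion is symmetric monoidal for the cartesian structure by Lemma \ref{selfdual}.

Take a pullback square in $\R$ and an object $K$. The product of the square with $K$ is again a pullback. By Lemma \ref{cells}, $\bS(K,-)$ sends the original square to the square of postcomposition functors between the slices over this product. The mate of the latter square is invertible, by pasting of pullbacks. The 2-functors $\bS(K,-)$ preserve mates and jointly detect invertible 2-cells, so the mate in $\bS$ is invertible.
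\end{proof}

\subsection{The second main theorem}

Polarized rigid symmetric monoidal $\infty$-categories form an $\infty$-groupoid, whose paths are the symmetric monoidal equivalences matching the polarizations.

\begin{thm}\label{main2}
The assignment sending $\E$ to $\Span(\E)$ with its standard polarization is an equivalence from the $\infty$-groupoid of $\infty$-categories with finite limits to the $\infty$-groupoid of polarized rigid symmetric monoidal $\infty$-categories. Its inverse sends $(\cS,\cL,\R)$ to $\R$.
\end{thm}

\begin{proof}
The right class of the standard polarization is naturally equivalent to $\E$.

Conversely, let $(\cS,\cL,\R)$ be polarized. By Lemma \ref{BC} and Proposition \ref{univ}, the inclusion of $\R$ extends to $\Span_{2}(\R)\to\bS$. Passing to underlying $\infty$-categories gives a symmetric monoidal functor
\[
\Psi\colon\Span(\R)\longrightarrow\cS.
\]
It restricts to the inclusion on $\R$, so it is essentially surjective. It sends the reverse of $f$ to a right adjoint of $f$, that is, to $f^{\dagger}\in\cL$. So it preserves both classes of the factorization system.

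Unique factorization identifies both $\Span(\R)(\one,X)$ and $\cS(\one,X)$ with $(\R_{/X})^{\simeq}$, and these identifications are compatible with $\Psi$. By rigidity every mapping space has this form, so $\Psi$ is an equivalence.

Each step in the construction of $\Psi$ is either functorial in equivalences of $(\cS,\cL,\R)$ or a choice from a contractible space. The equivalences $\Psi$ therefore assemble into the required homotopy.
\end{proof}

\section{Classifying the bases of an \texorpdfstring{$\infty$}{infinity}-category of spans}

Fix an $\infty$-category $\E$ with finite limits and put $\cS=\Span(\E)$. The symbols $\cL$, $\R=\E$, $\eps$, $\eta$, $\Delta$, $\kappa$ and $\dagger$ refer to the standard polarization. For a second factorization system we add primes, and write $\ddagger$ for its transpose. We first construct polarizations from stable bases, and then show that there are no others.

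\subsection{Stable bases give polarizations}

Let $Q\colon\E\to\B$ be a left exact reflection, with unit $a_{Y}\colon Y\to Y_{0}=QY$. Call a morphism \emph{vertical} if $Q$ inverts it, and \emph{cartesian} if its naturality square for $a$ is a pullback. Both classes are stable under pullback. The functor $Q$ is a cartesian fibration with these cartesian morphisms, so every morphism factors uniquely as a vertical morphism followed by a cartesian one.

The fibre $\E_{V}$ over $V\in\B$ is the full subcategory of $\E_{/V}$ on the vertical morphisms. It is closed under finite limits, and the transition functors are given by pullback.

Let $\R_{\B}$ consist of the spans with vertical left leg and cartesian right leg, and let $\cL_{\B}$ consist of their reverses. Both are subcategories of $\cS$ closed under $\otimes$. By the description of dual fibrations due to Barwick, Glasman and Nardin \cite{BGN}, we have $\R_{\B}\simeq\E^{\op/\B}$.

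\begin{prop}\label{flip}
If $\B$ is a stable base, then $(\cL_{\B},\R_{\B})$ is a polarization of $\cS$.
\end{prop}

\begin{proof}
A morphism of $\cL_{\B}$ followed by one of $\R_{\B}$ is a diagram
\[
X\longleftarrow X'\longrightarrow U\longleftarrow Y'\longrightarrow Y
\]
with outer morphisms cartesian and inner morphisms vertical. In a stable $\infty$-category, pullback is an equivalence from the space of cospans to the space of spans. Applying this in each fibre, we see that pullback identifies the space of these diagrams with the space of diagrams
\[
X\longleftarrow X'\longleftarrow T\longrightarrow Y'\longrightarrow Y,
\]
again with outer morphisms cartesian and inner morphisms vertical. By unique factorization in $\E$, this is the space of all spans from $X$ to $Y$. The resulting equivalence is composition in $\cS$. Hence $(\cL_{\B},\R_{\B})$ is a factorization system, and it satisfies Axiom \ref{ax4} by construction.

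The space $\R_{\B}(X,\one)$ is the space of vertical morphisms into $X$ from objects of $\B$. It is contractible, since $X_{0}$ is a zero object of its fibre. So Axiom \ref{ax5} holds. If $z\colon X_{0}\to X$ is the zero section, then $\eps'_{X}=\eps_{X_{0}}z^{\dagger}$ and $\eta'_{X}=z\eta_{X_{0}}$.

Next we compute $\ddagger$. The span
\[
X\xleftarrow{\ +\ }X\times_{X_{0}}X\longrightarrow X\times X
\]
lies in $\R_{\B}$, and its composites with $1\otimes\eps'_{X}$ and $\eps'_{X}\otimes1$ are identities. So it is $\Delta'_{X}$. Composing it with $\eta'_{X}$ takes the fibre of the addition, which gives $\kappa'_{X}=(1\otimes\iota_{X})\kappa_{X}$, where $\iota_{X}$ is fibrewise negation. Negation commutes with vertical morphisms. It commutes with cartesian morphisms because the transition functors are exact. It therefore commutes with all spans, and \eqref{transpose} shows that $c^{\ddagger}=c^{\dagger}$ for every $c$.

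By Lemma \ref{adjoint}, it suffices to check Axiom \ref{ax6} for cartesian morphisms and for reverses of vertical morphisms. If $f$ is cartesian, so are the projections of its kernel pair, and the diagonal is a common section. If $f\colon T\to X$ is vertical, form the pushout $X\sqcup_{T}X$ in its fibre, with coprojections $i_{1},i_{2}$ and codiagonal $\nabla$. The pushout square is also a pullback, so
\[
(f^{\dagger})^{\ddagger}f^{\dagger}=ff^{\dagger}=i_{2}^{\dagger}i_{1}=i_{2}^{\dagger}(i_{1}^{\dagger})^{\ddagger}.
\]
The morphisms $i_{1}^{\dagger},i_{2}^{\dagger}\in\R_{\B}$ have the common section $\nabla^{\dagger}$.
\end{proof}

\subsection{Every object retracts onto a basic object}

Now let $(\cL',\R')$ be an arbitrary polarization of $\cS$. By Theorem \ref{main2}, we may also compute in $\cS$ using spans in $\R'$. Since $c^{\dagger}$ differs from the dual of $c$ only by equivalences, $\dagger$ exchanges $\cL'$ and $\R'$.

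Call a morphism of $\E$ \emph{flipped} if it lies in $\cL'$, and \emph{fixed} if it lies in $\R'$. Thus $f$ is flipped exactly when $f^{\dagger}\in\R'$, and fixed exactly when $f^{\dagger}\in\cL'$. Fixed morphisms are stable under pullback in $\E$, because $\E\to\cS$ preserves pullbacks.

Call an object $V$ \emph{basic} if $\eps_{V}$ is fixed, that is, if $\eps_{V}=\eps'_{V}$. In that case $\eta_{V}=\eps_{V}^{\dagger}$ lies in $\cL'$, so also $\eta_{V}=\eta'_{V}$. Let $\B\subseteq\E$ be the full subcategory of basic objects. All its morphisms are fixed, by cancellation.

The next proof is guided by the known analogy between (co)monoids in spans and categories \cite{KP,Ste}. Seen from $\R'$, the comonoid $(Y,\Delta_{Y},\eps_{Y})$ has an ``object of objects'' $Y_{0}$.

\begin{lem}\label{retract}
For each object $Y$ there are a basic object $Y_{0}$ and flipped morphisms $a=a_{Y}\colon Y\to Y_{0}$ and $z=z_{Y}\colon Y_{0}\to Y$ with $az=1$. They have the following properties.
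\begin{enumerate}
\item The morphism $a$ is a reflection of $Y$ into $\B$.
\item We have $\eta'_{Y}=z\eta_{Y_{0}}$.
\item If $V$ is basic, then every flipped morphism $Y\to V$ has the form $\alpha a$, and every flipped morphism $V\to Y$ has the form $z\alpha$, with $\alpha$ an equivalence.
\end{enumerate}
\end{lem}

\begin{proof}
Factor $\eps_{Y}=\eps'_{Y_{0}}a$ with $a\in\cL'$, and write $a=e^{\ddagger}$ with $e\colon Y_{0}\to Y$ in $\R'$. We have
\[
(\eps'_{Y_{0}}\otimes1)(a\otimes1)\Delta_{Y}=(\eps_{Y}\otimes1)\Delta_{Y}=1.
\]
By cancellation $(a\otimes1)\Delta_{Y}$ lies in $\R'$. So it equals $\langle s,1\rangle$ for some $s\colon Y\to Y_{0}$ in $\R'$, where the pairing is taken in $\R'$. Composing spans in $\R'$ gives
\[
(a\otimes a)\Delta_{Y}=(1\otimes e)^{\ddagger}\langle s,1\rangle=\langle se,1\rangle e^{\ddagger}.
\]
As $\Delta_{Y}$ is cocommutative, this also equals $\langle1,se\rangle e^{\ddagger}$. By uniqueness of factorizations, $\langle se,1\rangle=\langle1,se\rangle\beta$ for an equivalence $\beta$, and so $se=\beta$. Put $z=(\beta^{-1}s)^{\ddagger}\in\cL'$. Then $az=1$.

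We must show that $a$ and $z$ lie in $\E$. Since $\eps_{Y}za=\eps'_{Y_{0}}aza=\eps_{Y}$, we have $za\in\E$. As $a$ has a section, $z$ is a retract of $za$ in $\cS_{/Y}$. Hence $z\in\E$, and then $a\in\E$ by cancellation. Moreover $\eps_{Y_{0}}=\eps_{Y}z=\eps'_{Y_{0}}$, so $Y_{0}$ is basic.

(1) If $V$ is basic, then $a\in\cL'$ is orthogonal to $\eps_{V}\in\R'$. By \eqref{fibre}, precomposition with $a$ is an equivalence $\E(Y_{0},V)\to\E(Y,V)$.

(2) The morphism $z\eta_{Y_{0}}=z\eta'_{Y_{0}}$ lies in $\cL'$.

(3) If $f\colon Y\to V$ is flipped, then $\eps'_{V}f$ is an $(\cL',\R')$-factorization of $\eps_{Y}$. If $f\colon V\to Y$ is flipped, then $f\eta_{V}$ is an $(\cL,\R)$-factorization of $\eta'_{Y}$. Both claims follow from uniqueness of factorizations.
\end{proof}

\begin{lem}\label{basechange}
If $c\colon V\to Y_{0}$ is a morphism of $\B$, then the projection $p\colon V\times_{Y_{0}}Y\to V$ is flipped.
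\end{lem}

\begin{proof}
The other projection $q$ is a pullback of $c$, so it lies in $\R'$. So does $qp^{\dagger}=a^{\dagger}c$. By cancellation, $p^{\dagger}\in\R'$.
\end{proof}

\subsection{Every object is a loop object over its base}

Let $\Omega Y=Y_{0}\times_{Y}Y_{0}$ be the loop object of the pointed object $(Y,z)$ of $\E_{/Y_{0}}$. Its two projections are homotopic, since $az=1$. Writing $p_{Y}\colon\Omega Y\to Y_{0}$ for either one, we have
\[
z_{Y}^{\dagger}z_{Y}=p_{Y}p_{Y}^{\dagger}.
\]
The left side is an $(\cL',\R')$-factorization and the right side is an $(\cL,\R)$-factorization. So passing from the first system to the second takes loops, and we can deloop by passing back.

\begin{lem}\label{deloop}
For every $Y$ there is an object $D$ for which we may take $D_{0}=Y_{0}$, and such that $a_{Y}a_{Y}^{\dagger}=z_{D}^{\dagger}z_{D}$ and $Y\simeq\Omega D$ over $Y_{0}$.
\end{lem}

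\begin{proof}
Factor $a_{Y}a_{Y}^{\dagger}=rl$, with $l\colon Y_{0}\to D$ in $\cL'$ and $r\colon D\to Y_{0}$ in $\R'$. Write $l=tu^{\dagger}$ for a span in $\E$ with vertex $T$. Since $Y_{0}$ is basic,
\[
t\eta_{T}=l\eta_{Y_{0}}=\eta'_{D}=z_{D}\eta_{D_{0}}.
\]
So we may take $T=D_{0}$ and $t=z_{D}$. The same argument for $r^{\dagger}\in\cL'$ gives $r=vz_{D}^{\dagger}$ with $v\colon D_{0}\to Y_{0}$ in $\E$. Therefore
\[
a_{Y}a_{Y}^{\dagger}=vz_{D}^{\dagger}z_{D}u^{\dagger}=(vp_{D})(up_{D})^{\dagger}.
\]
Comparing these spans gives an equivalence $Y\simeq\Omega D$ under which $a_{Y}=up_{D}=vp_{D}$. As $p_{D}$ has a section, $u=v$.

Since $D_{0}$ is basic, $p_{D}=wa_{Y}$ for some $w\colon Y_{0}\to D_{0}$. Then $uwa_{Y}=a_{Y}$, so $uw=1$. Also $w$ has a section because $p_{D}$ does. Thus $u$ is an equivalence, and we use it to identify $D_{0}$ with $Y_{0}$.
\end{proof}

\begin{lem}\label{loopflipped}
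For every $Y$, the morphism $p_{Y}\colon\Omega Y\to Y_{0}$ is flipped.
\end{lem}

\begin{proof}
Put $P=\Omega Y$ and write $p_{Y}=ca_{P}$ with $c\colon P_{0}\to Y_{0}$ in $\B$. Let $D$ be the object given by Lemma \ref{deloop} for $P$. Then
\[
z_{Y}^{\dagger}z_{Y}=ca_{P}a_{P}^{\dagger}c^{\dagger}=(cz_{D}^{\dagger})(z_{D}c^{\dagger}).
\]
As $c$ is fixed, the first and last expressions are both $(\cL',\R')$-factorizations. Hence the span $z_{D}c^{\dagger}$ is $z_{Y}$ followed by an equivalence. Its left leg $c$ is therefore an equivalence, and $p_{Y}=ca_{P}$ is flipped.
\end{proof}

\subsection{The basic objects form a stable base}

Lemma \ref{retract}(3) characterizes the section $z$ in a way that is invariant under all automorphisms of $Y$. But $Y$ is now a group over $Y_{0}$, so its automorphisms act transitively on sections. This leaves room for only one section.

\begin{lem}\label{sections}
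If $f\colon Y\to V$ is flipped and $V$ is basic, then the space $\Gamma(f)$ of sections of $f$ in $\E$ is contractible.
\end{lem}

\begin{proof}
By Lemma \ref{retract}(3) we may assume $f=a_{Y}$. By Lemma \ref{deloop}, $Y$ is a group object of $\E_{/Y_{0}}$. So any section $x$ is $\tau z$ for a translation $\tau$ of $Y$. Since $\tau$ is an equivalence, $x$ is flipped, and $x=z\alpha$ by Lemma \ref{retract}(3). Composing with $a$ gives $\alpha=1$. Thus $x$ and $z$ lie in the same component of $\E(Y_{0},Y)$.

The space $\Gamma(a)$ is the fibre of $\E(Y_{0},Y)\to\E(Y_{0},Y_{0})$ over the identity. Composition with $z$ is a section of this map, so the map is surjective on fundamental groups based at $z$. It follows that $x$ and $z$ lie in the same component of the fibre. Hence $\Gamma(f)$ is nonempty and connected for every $f$ as in the statement.

The loop space of $\Gamma(a_{Y})$ at $z$ is $\Gamma(p_{Y})$, and $p_{Y}$ is again such a morphism by Lemma \ref{loopflipped}. By induction on $n$, the groups $\pi_{n}\Gamma(f)$ vanish for all $n$ and all such $f$.
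\end{proof}

\begin{prop}\label{isstable}
The subcategory $\B$ is a stable base, and $(\cL',\R')=(\cL_{\B},\R_{\B})$.
\end{prop}

\begin{proof}
Let $Q\colon\E\to\B$ be the reflection of Lemma \ref{retract}. For basic $V$, the map
\begin{equation}\label{coreflect}
\E(V,Y)\longrightarrow\E(V,Y_{0})
\end{equation}
has contractible fibres, by Lemmas \ref{basechange} and \ref{sections}. So $Q$ is also right adjoint to the inclusion, and in particular is left exact.

The vertical morphisms are exactly the flipped ones. Indeed, if $f\colon X\to Y$ is flipped then so is $a_{Y}f$, and $Qf$ is invertible by Lemma \ref{retract}(3). Conversely, the equivalence \eqref{coreflect} gives $fz_{X}=z_{Y}(Qf)$. If $Qf$ is invertible, this morphism lies in $\cL'$, and so does $f$ by cancellation.

Fix $V\in\B$. The fibre $\E_{V}$ has finite limits and is pointed by Lemma \ref{sections}. Its loop functor $\Omega$ is essentially surjective by Lemma \ref{deloop}. By \cite[Corollary 1.4.2.27]{HA}, $\E_{V}$ is stable once we know that $\Omega$ is fully faithful.

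Consider the space of cospans $V\xrightarrow{x}D\xleftarrow{y}V$ of vertical morphisms. Sending such a cospan to $(x,y^{\dagger})$ embeds it as a union of components in the space of composable $(\cL',\R')$-pairs from $V$ to $V$. Composition identifies the latter space with $\cS(V,V)$. So pullback, as a map from vertical cospans to vertical spans with both ends $V$, is an inclusion of components.

As $Q$ is left exact, this map lies over the equivalence between cospans and spans of invertible morphisms in $\B$ with both ends $V$. Passing to fibres over the identity cospan, and using that $V$ is a zero object of $\E_{V}$, we find that
\[
\Omega\colon(\E_{V})^{\simeq}\longrightarrow(\E_{V})^{\simeq}
\]
is an inclusion of components. So $\Omega$ induces equivalences on spaces of automorphisms.

Now take $X,Y\in\E_{V}$, and give $Y$ a group structure using Lemma \ref{deloop}. With products taken in $\E_{V}$, there is a retraction
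\[
\E_{V}(X,Y)\longrightarrow\Aut(X\times Y)\longrightarrow\E_{V}(X,Y).
\]
The first map sends $f$ to the shear $(x,y)\mapsto(x,f(x)\cdot y)$, and the second sends $g$ to $\mathrm{pr}_{2}\,g\,\langle1,0\rangle$. Since $\Omega$ preserves finite products, it commutes with both maps when $\Omega Y$ has the induced group structure. So $\E_{V}(X,Y)\to\E_{V}(\Omega X,\Omega Y)$ is a retract of an equivalence, hence an equivalence. This proves that $\B$ is a stable base.

Finally, vertical morphisms are flipped, and cartesian morphisms are fixed because they are pullbacks of morphisms of $\B$. Thus $\cL_{\B}\subseteq\cL'$ and $\R_{\B}\subseteq\R'$. Both pairs are factorization systems, by Proposition \ref{flip}, so they are equal.
\end{proof}

\subsection{The third main theorem}

We can now list all the ways in which $\Span(\E)$ is an $\infty$-category of spans.

\begin{thm}\label{main3}
Let $\E$ be an $\infty$-category with finite limits. Consider the space of pairs consisting of an $\infty$-category $\F$ with finite limits and a symmetric monoidal equivalence $\Span(\F)\simeq\Span(\E)$. This space is equivalent to the set of stable bases $\B\subseteq\E$. The pair corresponding to $\B$ has $\F\simeq\E^{\op/\B}$.
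\end{thm}

\begin{proof}
By Theorem \ref{main2}, the space is the set of polarizations of $\Span(\E)$, and $\F$ is the right class. By Propositions \ref{flip} and \ref{isstable}, $\B\mapsto(\cL_{\B},\R_{\B})$ is a surjection onto this set. It is injective, because $Y$ lies in $\B$ exactly when $Y\to\one$ is cartesian, that is, when $\eps_{Y}\in\R_{\B}$.
\end{proof}

Say that $\E$ is \emph{determined by its spans} if, for every $\F$ with finite limits, the space of equivalences $\F\simeq\E$ maps by an equivalence to the space of symmetric monoidal equivalences $\Span(\F)\simeq\Span(\E)$. By the theorem, this holds exactly when $\E$ is its own only stable base.

That condition is easy to test. For any stable base, the map \eqref{coreflect} is an equivalence because the fibres are pointed. So $\B$ is both reflective and coreflective, with the same functor as both adjoints; it is a quintessential localization in the sense of Johnstone \cite{Joh}. In particular $\B$ is closed under all limits and colimits which exist in $\E$.

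\begin{cor}\label{examples}
Let $\E$ be an $\infty$-category with finite limits.
\begin{enumerate}
\item If $\E$ is generated under limits and colimits by truncated objects, then it is determined by its spans. This applies to all $(n,1)$-categories with $n$ finite, to sheaves of spaces on any ordinary site, and to $\Cat$.
\item The $\infty$-category of derived schemes is determined by its spans.
\item If $\E$ is stable, then there is a symmetric monoidal equivalence $\Span(\F)\simeq\Span(\E)$ if and only if $\F\simeq\A^{\op}\times\B$ for some decomposition $\E\simeq\A\times\B$.
\end{enumerate}
\end{cor}

\begin{proof}
Let $\B$ be a stable base, with unit $a$ and zero sections $z$.

(1) If $Y$ is truncated, so is its retract $Y_{0}$. Then $Y$ is a truncated object of the stable $\infty$-category $\E_{Y_{0}}$, hence a zero object. So $\B$ contains all truncated objects, and $\B=\E$.

(2) The endomorphism $za$ of $\mathbb{A}^{1}$ is given by a polynomial in $\mathbb{Z}[x]$. The terminal object lies in $\B$, so by \eqref{coreflect} this polynomial fixes every integer. Hence $za=1$ and $\mathbb{A}^{1}\in\B$. Affine derived schemes are generated under limits by $\mathbb{A}^{1}$, and derived schemes are generated under colimits by affine ones.

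(3) Let $\A$ be the kernel of $Q$. Every $Y$ is the direct sum of $Y_{0}\in\B$ and the fibre of $a_{Y}$, which lies in $\A$. The mapping spaces between $\A$ and $\B$ are contractible in both directions, by the two adjunctions. So $\E\simeq\A\times\B$, with $Q$ the projection. Conversely, every such projection defines a stable base.
\end{proof}

\begin{rem}
Theorem \ref{main1} needs no monoidal structure, but the uniqueness in Theorem \ref{main2} fails without it. Let $\E$ be the $\infty$-category of perfect complexes over $\mathbb{Q}$. For a span $c=(X\leftarrow T\to Y)$, put $n(c)=\chi(T)-\chi(X)$, where $\chi$ is the Euler characteristic. This is additive under composition, so it defines a functor $\cS\to B\mathbb{Z}$. Multiplication by $2$ is an automorphism of the identity of $\E$, and so gives a functor $B\mathbb{Z}\times\cS\to\cS$.

The composite $\cS\to B\mathbb{Z}\times\cS\to\cS$ sends $c$ to $2^{n(c)}c$. It is an equivalence, since on the part of each mapping space where $n$ is constant it is composition with an automorphism. It is the identity on $\E$, yet it sends the reverse of a projection $f\colon\mathbb{Q}^{2}\to\mathbb{Q}$ to $(f/2)^{\dagger}\neq f^{\dagger}$. We do not classify non-monoidal equivalences between $\infty$-categories of spans here.
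\end{rem}

\end{document}
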